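\documentclass[reqno, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Bbar}{\overline B}
\newcommand{\eps}{\varepsilon}
\newcommand{\sk}[2]{\langle #1, #2\rangle}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Question}[Thm]{Question}

\title[The sharp constant in Laczkovich's problem for dense sets]{The sharp constant in Laczkovich's mapping problem for dense subsets of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gáspár recently proved that every set of positive measure in $\R^d$ has a 1-Lipschitz map onto a ball. We determine how large this ball can be made for dense subsets of the unit ball in high dimension. If the set has relative measure $e^{-o(d)}$, then the radius $1/\sqrt2-o(1)$ can always be reached. The constant $1/\sqrt2$ is optimal, even for convex sets whose relative measure tends to $1$.
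\end{abstract}

\maketitle

\section{Introduction}

Laczkovich \cite{Laczkovich} asked in 1991 whether a cube is a Lipschitz image of every set of positive measure in $\R^d$. We study the quantitative form of this problem. Let $\lambda$ be the Lebesgue measure, let $B=\Bbar(0,1)\subseteq\R^d$, and let $\omega_d=\lambda(B)$.

\begin{Def}
For a nonempty set $A\subseteq\R^d$, let $\rho(A)$ be the supremum of those $r\ge0$ for which there is a 1-Lipschitz surjection from $A$ onto $\Bbar(0,r)\subseteq\R^d$.
\end{Def}

\begin{Question}\label{question}
How small can $\rho(A)$ be for a measurable set $A$ of given measure?
\end{Question}

Since 1-Lipschitz maps do not increase measure, $\rho(A)$ is at most the volume radius $(\lambda(A)/\omega_d)^{1/d}$. On the line, the two quantities are equal. In the plane, Preiss proved that $\lambda(A)>0$ implies $\rho(A)>0$ (see \cite{ACsP}), and Matoušek \cite{Matousek} proved that $\rho(A)$ is comparable to the volume radius. Gáspár \cite{Gaspar} extended both results to every dimension, with constants depending on $d$, by means of the generalized strips from \cite{GStrip}. His estimates rest on the following bound for subsets of a ball.

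\begin{Thm}[Gáspár {\cite[Theorem 1.11]{Gaspar}}]\label{gaspar}
Suppose that $0\le R<1$ and that $C\subseteq B$ is compact with $\lambda(B\setminus C)=\omega_dR^d$. Then $\rho(C)\ge1-R$.
\end{Thm}

When $C$ fills half of $B$, or $99\%$ of it, this gives a radius of order $1/d$, whereas the volume radius of $C$ tends to $1$. We show that neither bound gives the correct value. Our main result is the following lower bound.

\begin{Thm}\label{main}
For every $r<1/\sqrt2$, there exist $\delta>0$ and $d_0$ with the following property. If $d\ge d_0$ and $A\subseteq B$ is measurable with $\lambda(A)\ge e^{-\delta d}\omega_d$, then $\rho(A)\ge r$.
\end{Thm}

The matching upper bound comes from slabs, and the obstruction is topological.

\begin{Thm}\label{slab}
Let $d\ge2$ and $a\in[0,1]$. Then
\[\rho\big(\{x\in B \mid |x_1|\le a\}\big)\le\sqrt{\frac{1+a^2}2}.\]
\end{Thm}

For $a=d^{-1/4}$, the relative measure of this slab is at least $1-d^{-1/2}$ by Chebyshev's inequality. The two theorems therefore give an asymptotically exact answer to Question \ref{question} for dense subsets of the ball.

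\begin{Cor}\label{limit}
For every $p\in(0,1)$,
\[\lim_{d\to\infty}\ \inf\{\rho(A)\mid A\subseteq B\text{ is measurable},\ \lambda(A)\ge p\,\omega_d\}=\frac1{\sqrt2}.\]
\end{Cor}

In particular, deleting $1\%$ of a high-dimensional ball can force every 1-Lipschitz map of the remaining set onto a ball to lose a factor $2^{d/2-o(d)}$ in measure. Deleting all but an $e^{-o(d)}$ fraction is no worse, on this scale.

Theorem \ref{gaspar} is strongest at the other end of the range, where $R$ is small. There we show that its linear dependence on $R$ cannot be improved in any dimension.

\begin{Thm}\label{hole}
Let $d\ge2$ and $R\in(0,1)$. Then $\rho(B\setminus B(0,R))\le1-R/210$.
\end{Thm}

To prove Theorem \ref{main}, we construct many local inverses of the desired map, which together do not decrease any distance. The factor $\sqrt2$ appears already in the simplest example of such a system, the pair of maps $y\mapsto\pm(y,|y|)$ from $\R^k$ to $\R^{k+1}$. We apply this pair separately on many blocks of coordinates, which gives each point a widely spread set of possible preimages. The extra coordinates are obtained by moving a part of $y$ into a subspace where $y$ almost vanishes. This also costs a factor $\sqrt2$, but on different coordinates, so the two losses do not multiply. A random rotation and small random translations then put a preimage of nearly every point into $A$. The uncovered part is so small that Theorem \ref{gaspar} removes it with a negligible loss of radius.

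We do not settle Question \ref{question} for arbitrary sets. Theorem \ref{slab} shows that, asymptotically, no more than $1/\sqrt2$ times the volume radius can be guaranteed, but our lower bound needs the density assumption.

\begin{Question}
Is $\rho(A)\ge1/\sqrt2-o(1)$ as $d\to\infty$ for all measurable $A\subseteq\R^d$ with $\lambda(A)=\omega_d$?
\end{Question}

\section*{Use of artificial intelligence}

The new results, their proofs and the text of this paper were produced by the AI model Claude.

\section{Proof of Theorem \ref{main}}

Throughout this section, $\xi$ is a uniform random unit vector in $\R^d$, and $g$ is a centered Gaussian vector with covariance matrix $I/d$. The distribution of $g$ is denoted by $\mu$. We equip $SO(d)$ with the Haar probability measure and the Hilbert--Schmidt distance. We need three standard concentration inequalities. For the first two, see \cite{Ledoux}. The third goes back to Gromov and Milman \cite{GM}; see \cite[Theorem 5.17]{Meckes}.

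\begin{Prop}\label{conc}
There is an absolute constant $c_0>0$ such that the following hold for $d\ge3$ and $a>0$.
\begin{enumerate}
\item $\PP(\xi_1\ge1/2)\le e^{-d/8}$.
\item If $F:\R^d\to\R$ is 1-Lipschitz, then $\PP(F(g)\ge\E F(g)+a)\le e^{-da^2/2}$.
\item If $F:SO(d)\to\R$ is $\ell$-Lipschitz, then $\PP(F\ge\E F+a)\le e^{-c_0da^2/\ell^2}$.
\end{enumerate}
\end{Prop}

We will deduce Theorem \ref{main} from the next statement.

\begin{Prop}\label{almost}
Let $0<r<1/\sqrt2$ and $\eta\in(0,1)$. There is a $\delta>0$ such that the following holds for all large $d$. If $C\subseteq\R^d$ is compact and $\mu(C)\ge e^{-\delta d}$, then some 1-Lipschitz map $f:\R^d\to\R^d$ satisfies
\[\lambda\big(\Bbar(0,r)\setminus f(C)\big)\le3\eta^d\,\lambda\big(\Bbar(0,r)\big).\]
\end{Prop}

We start with a lemma on random rotations. It says that a random vector with small covariance, whose mean lies in a subspace of small dimension, behaves after a rotation as if its distribution were rotation invariant. The first step of the proof is Milman's argument for Dvoretzky's theorem (see \cite{MS}).

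\begin{Lemma}\label{rotation}
For all $\tau,\eta\in(0,1)$, there is a $\theta>0$ such that the following holds for every $L$ and every $d\ge d_0(\tau,\eta,L)$. Let $\phi:\R^d\to\R$ be 1-Lipschitz, and put $m(q)=\E\phi(q\xi)$. Let $V\subseteq\R^d$ be a union of at most $L$ linear subspaces of dimension at most $\theta d$. Let $(Y,\nu)$ be a probability space, and let $X_y$ $(y\in Y)$ be random vectors, with distributions depending measurably on $y$, such that
\[|X_y|\le2,\qquad \E X_y\in V,\qquad \Cov X_y\le\theta I.\]
Then there is a $U\in SO(d)$ such that
\begin{equation}\label{rot_ineq}
\E\phi(UX_y)\le\E m(|X_y|)+\tau
\end{equation}
for all $y$ outside a set of $\nu$-measure at most $\eta^d$.
\end{Lemma}

\begin{proof}
Let $\zeta=\tau/10$, and choose $\theta\in(0,\zeta^2]$ so small that
\[\theta\log(5/\zeta)\le c_0\zeta^2/8\qquad\text{and}\qquad e^{-c_0\zeta^2/\theta}\le\eta/2.\]
Put $\psi(x,q)=\E\phi(x+q\xi)$. The functions $\psi$ and $m$ are 1-Lipschitz in each variable. Let $U\in SO(d)$ be random.

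Fix $h\in\R^d$ with $|h|\le2$ and $q\in[0,2]$. The function $U\mapsto\psi(Uh,q)$ is 2-Lipschitz, and its mean is $\E m(|h+q\xi|)$. Since
\[\Big||h+q\xi|-\sqrt{|h|^2+q^2}\Big|\le2|\sk h\xi|,\]
this mean is at most $m(\sqrt{|h|^2+q^2})+\zeta$ for large $d$. Let $h$ run over a $\zeta$-net of $V\cap\Bbar(0,2)$, and let $q$ run over a $\zeta$-net of $[0,2]$. The nets can be chosen so that there are at most $L(5/\zeta)^{\theta d+1}$ pairs. By Proposition \ref{conc}(3), for each pair the probability that $\psi(Uh,q)$ exceeds its mean by $\zeta$ is at most $e^{-c_0d\zeta^2/4}$. Hence, for large $d$, the event
\begin{equation}\label{uniform}
\psi(Uh,q)\le m\Big(\sqrt{|h|^2+q^2}\Big)+6\zeta\quad\text{for all }h\in V\cap\Bbar(0,2),\ q\in[0,2]
\end{equation}
has probability at least $2/3$.

Now fix $y$, and write $X=X_y$ and $h=\E X$. Let $P$ be a linear hyperplane orthogonal to $h$, and let $Z$ be the orthogonal projection of $X$ to $P$. Then $\E ZZ^T\le\theta I$ and $\E|X-h-Z|\le\sqrt\theta\le\zeta$. Below, $\E$ never includes averaging over rotations. For a fixed $U$, consider the function
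\[O\mapsto\E\phi\big(U(h+OZ)\big)\]
on $SO(P)$. It is $\sqrt\theta$-Lipschitz, because $\E|(O-O')Z|^2\le\theta\|O-O'\|_{HS}^2$. Its mean is $\E\phi(U(h+|Z|\xi_P))$, where $\xi_P$ is a uniform unit vector in $P$, independent of $Z$. Taking $\xi_P$ to be the normalized projection of $\xi$, we have $\E|\xi-\xi_P|\le2/\sqrt d$. Thus the mean is at most $\E\psi(Uh,|Z|)+\zeta$ for large $d$.

Extend $O$ by the identity on $P^\perp$. If $U$ and $O$ are independent, then $UO$ has the same distribution as $U$, and $UOh=Uh$. Therefore Proposition \ref{conc}(3) shows that
\begin{equation}\label{single}
\E\phi\big(U(h+Z)\big)\le\E\psi(Uh,|Z|)+2\zeta
\end{equation}
fails with probability at most $(\eta/2)^{d-1}\le\eta^d/3$. If both \eqref{uniform} and \eqref{single} hold, then
\[\E\phi(UX)\le\E m(|h+Z|)+9\zeta\le\E m(|X|)+10\zeta.\]
So for each $y$, the probability that \eqref{uniform} holds and \eqref{rot_ineq} fails is at most $\eta^d/3$. By Fubini's theorem, some $U$ satisfying \eqref{uniform} has the required property.
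\end{proof}

We now fix $r$ and $\eta$ as in Proposition \ref{almost} and choose the parameters of the construction. None of them depends on $d$. Choose $u\in(0,1/10)$ with $2r^2+4u^2\le1$, and let
\[t=\frac{u^2}{10},\quad s=\frac{t^2}{100},\quad \sigma=\sqrt{1-s^2},\quad K=\lceil s^{-2}\rceil,\quad \tau=\frac s{200\sqrt K},\quad \delta=\frac{\tau^2}8.\]
Let $\theta$ be given by Lemma \ref{rotation} for $\tau$ and $\eta$. Let $\kappa=\min(\theta/3,\tau^2/16)$, and let $M\ge2/(\kappa\theta)$ be a multiple of $K$. From now on, $d$ is assumed to be large in terms of these numbers.

Fix an orthogonal decomposition
\[\R^d=T\oplus H_1\oplus\dots\oplus H_K\oplus W_1\oplus\dots\oplus W_M,\]
where $T$ and the $H_i$ have dimension $M+2K+1$, and the dimensions of the $W_j$ differ by at most $1$. Split the $W_j$ into $K$ groups of equal size, and let $E_1,\dots,E_K$ be the sums of the groups. Then $\dim E_l\ge d/(2K)$. Fix an orthonormal basis
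\[a_1,\dots,a_M,\quad b_1,\dots,b_K,\quad c_1,\dots,c_K,\quad e\]
of $T$, and linear isometries $J_i:T\to H_i$. We write $y_S$ for the orthogonal projection of $y$ to a subspace $S$.

\begin{Def}
Let $1\le i\le K$ and $\eps\in\{-1,1\}^M$. Let $Q_{i,\eps}$ be the orthogonal map that acts as $J_i$ on $T$, as $J_i^{-1}$ on $H_i$, as the identity on $H_k$ for $k\ne i$, and as multiplication by $\eps_j$ on $W_j$. For $y\perp H_i$, put
\[v_{i,\eps}(y)=\sum_{j=1}^M\eps_j|y_{W_j}|a_j+|y_T|b_i-\sum_{k\ne i}|y_{H_k}|b_k,\qquad \Gamma_{i,\eps}(y)=Q_{i,\eps}y+v_{i,\eps}(y).\]
\end{Def}

The next lemma is the source of the constant $\sqrt2$.

\begin{Lemma}\label{model}
If $y\perp H_i$ and $y'\perp H_{i'}$, then for all $\eps$ and $\eps'$,
\[|\Gamma_{i,\eps}(y)|=\sqrt2\,|y|\qquad\text{and}\qquad|\Gamma_{i,\eps}(y)-\Gamma_{i',\eps'}(y')|\ge|y-y'|.\]
\end{Lemma}

\begin{proof}
The vectors $Q_{i,\eps}y\in T^\perp$ and $v_{i,\eps}(y)\in T$ both have length $|y|$, which gives the equality. For the inequality, we add up the squared lengths of the components of $\Gamma_{i,\eps}(y)-\Gamma_{i',\eps'}(y')$ in the orthogonal subspaces $W_j\oplus\R a_j$ and $H_k\oplus\R b_k$.

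The subspace $W_j\oplus\R a_j$ contributes at least $|y_{W_j}-y'_{W_j}|^2$. This is clear if $\eps_j=\eps_j'$. Otherwise, the $a_j$-coordinate alone contributes $(|y_{W_j}|+|y'_{W_j}|)^2$. For $k\notin\{i,i'\}$, the subspace $H_k$ contributes $|y_{H_k}-y'_{H_k}|^2$.

If $i=i'$, then $H_i$ contributes $|y_T-y_T'|^2$, and we are done. If $i\ne i'$, then $H_i\oplus\R b_i$ contributes
\[|J_iy_T-y'_{H_i}|^2+\big(|y_T|+|y'_{H_i}|\big)^2\ge2|y_T|^2+2|y'_{H_i}|^2.\]
By symmetry, $H_{i'}\oplus\R b_{i'}$ contributes at least $2|y_T'|^2+2|y_{H_{i'}}|^2$. The sum of these two bounds is at least $|y_T-y_T'|^2+|y'_{H_i}|^2+|y_{H_{i'}}|^2$, which is the remaining part of $|y-y'|^2$.
\end{proof}

The maps $\Gamma_{i,\eps}$ are defined only on proper subspaces. We replace them by isometries defined on sets of full dimension, and we leave room for translations.

\begin{Def}
Fix a finite $\tau$-net $\mathcal N$ of the ball of radius $3$ in $T$, of size independent of $d$. A \emph{label} is a quadruple $\alpha=(i,l,\eps,v)$ with $1\le i,l\le K$, $\eps\in\{-1,1\}^M$ and $v\in\mathcal N$. Given $i$ and $l$, write $\bar y=y-y_{H_i}-y_{E_l}$. The \emph{domain} $D_\alpha$ consists of the points $y\in\Bbar(0,r)$ such that $|y_{H_i}|\le s$, $|y_{E_l}|\le s$, and
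\[|v-v_{i,\eps}(\bar y)-uc_l-\beta e|\le s\quad\text{for some }\beta\in[0,2].\]
A \emph{sheet} with label $\alpha$ is a map $G:D_\alpha\to\R^d$ of the form
\[G(y)=Q_{i,\eps}y+v+z+w,\qquad z\in E_l,\quad|z|=t,\quad|w|\le2s.\]
\end{Def}

Every sheet preserves distances, and the number of labels does not depend on $d$.

\begin{Lemma}\label{sheets}
Let $G$ and $G'$ be sheets, and denote the data of $G'$ by primed letters. If $l\ne l'$ or $|z-z'|\ge t$, then $|G(y)-G'(y')|\ge|y-y'|$ for all $y\in D_\alpha$ and $y'\in D_{\alpha'}$.
\end{Lemma}

\begin{proof}
Since $|y-\bar y|\le2s$, the point $G(y)$ is within distance $5s$ of
\[x=\Gamma_{i,\eps}(\bar y)+uc_l+\beta e+z.\]
Define $\bar y'$ and $x'$ in the same way from the primed data, and let $\Delta=\Gamma_{i,\eps}(\bar y)-\Gamma_{i',\eps'}(\bar y')$. By Lemma \ref{model},
\[|y-y'|-4s\le|\Delta|\le2.\]
In particular, $\sqrt{|\Delta|^2+q^2}\ge|\Delta|+q^2/5$ for $0\le q\le1$. The vector $\Delta$ is orthogonal to $e$ and to every $c_k$. If $l=l'$, then it is also orthogonal to $E_l$, so
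\[|x-x'|\ge\sqrt{|\Delta|^2+t^2}\ge|\Delta|+20s.\]
If $l\ne l'$, then
\[|x-x'|\ge\sqrt{|\Delta|^2+2u^2}-2t\ge|\Delta|+2t\ge|\Delta|+20s.\]
In both cases, $|G(y)-G'(y')|\ge|\Delta|+10s\ge|y-y'|$.
\end{proof}

Next, we attach to each $y\in\Bbar(0,r)$ a random vector that describes its possible preimages. Since $Ks^2\ge1$, there are indices $i$ and $l$ with $|y_{H_i}|\le s$ and $|y_{E_l}|\le s$. Take the smallest such indices, and let
\[\mathcal J=\{j\mid|y_{W_j}|^2\le\kappa\}.\]
Let $\eps_j$ be independent uniform signs for $j\in\mathcal J$, and let $\eps_j=1$ for $j\notin\mathcal J$. Independently, let $z$ be uniform on the sphere of radius $t$ in $E_l$. For a constant $\beta$, put
\begin{equation}\label{cloud_def}
X_y=Q_{i,\eps}y+v_{i,\eps}(\bar y)+uc_l+\beta e+z.
\end{equation}
For $\beta=0$ we have $|X_y|\le\sqrt{2r^2+u^2}+2s+t\le\sigma$, and for $\beta=2$ we have $|X_y|\ge2-s$. We let $\beta$ be the smallest number in $[0,2]$ for which $\E|X_y|^2=\sigma^2$. All these choices are Borel functions of $y$.

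\begin{Lemma}\label{cloud}
The vectors $X_y$ satisfy the assumptions of Lemma \ref{rotation} with $L=2^M$. Moreover, $\E\big||X_y|-\sigma\big|\le\tau$.
\end{Lemma}

\begin{proof}
We have $X_y=h+S+z$, where
\[S=\sum_{j\in\mathcal J}\eps_j\big(y_{W_j}+|\bar y_{W_j}|a_j\big),\qquad h=\E X_y\in T\oplus\bigoplus_kH_k\oplus\bigoplus_{j\notin\mathcal J}W_j.\]
There are at most $2^M$ possibilities for the subspace on the right. At most $1/\kappa$ indices lie outside $\mathcal J$, so its dimension is at most $d/(\kappa M)+O(1)\le\theta d$. The terms of $S$ are orthogonal and have squared length at most $2\kappa$. Hence
\[\Cov X_y\le\big(2\kappa+t^2/\dim E_l\big)I\le3\kappa I\le\theta I.\]
The length $|S|$ is constant, and $|h|^2+|S|^2+t^2=\sigma^2$. It follows that $|X_y|\le\sqrt3$ and
\[|X_y|^2-\sigma^2=2\sk h{S+z}+2\sk Sz.\]
Therefore
\[\E\big||X_y|-\sigma\big|\le\frac1\sigma\Big(2\sqrt{3\kappa}+\frac{2t}{\sqrt{\dim E_l}}\Big)\le4\sqrt\kappa\le\tau.\qedhere\]
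\end{proof}

So far the set $C$ has played no role. The assumption on its measure is used only in the following lemma. From now on, $w$ is distributed as $sg$ conditioned on $|g|\le2$.

\begin{Lemma}\label{density}
Let $C$ be compact with $\mu(C)\ge e^{-\delta d}$. There is a 1-Lipschitz function $\phi:\R^d\to[0,\infty)$ such that $\E\phi(\sigma\xi)\le\tau$, and
\[\PP(x+w\in C)\ge2e^{-d/(100K)}\qquad\text{whenever }\phi(x)\le8\tau.\]
\end{Lemma}

\begin{proof}
Let $p(x)=\PP(x+sg\in C)$ and $D=\{x\mid p(x)\ge e^{-\delta d}/2\}$. Since $\sigma^2+s^2=1$, we have $\E p(\sigma g)=\mu(C)$, and so $\PP(\sigma g\in D)\ge e^{-\delta d}/2$. Let $\phi=\dist(\cdot,D)$. Applying Proposition \ref{conc}(2) to $x\mapsto-\phi(\sigma x)$ gives
\[\E\phi(\sigma g)\le\sqrt{2\delta+(2\log2)/d}=\tau/2+o(1).\]
As $\E\big||g|-1\big|\le\sqrt{2/d}$, we obtain $\E\phi(\sigma\xi)\le\tau$.

The density of $x_0+sg$ with respect to the distribution of $x+sg$ has second moment $\exp(d|x-x_0|^2/s^2)$. The Cauchy--Schwarz inequality thus gives
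\[p(x)\ge p(x_0)^2\exp(-d|x-x_0|^2/s^2).\]
Suppose that $\phi(x)\le8\tau$, and let $x_0$ be a point of the closed set $D$ nearest to $x$. Then
\[p(x)\ge\tfrac14\exp(-65\,d\tau^2/s^2)\ge\tfrac14e^{-d/(600K)}.\]
Finally, $\PP(|g|>2)\le e^{-d/2}$ by Proposition \ref{conc}(2), so $\PP(x+w\in C)\ge p(x)-e^{-d/2}$. This proves the second claim.
\end{proof}

We can now select the sheets at random. Covering most of a set by random translates, and treating the small remainder separately, is an idea that goes back to Rogers \cite{Rogers}.

\begin{proof}[Proof of Proposition \ref{almost}]
Take $\phi$ from Lemma \ref{density}, and let $\nu$ be the normalized Lebesgue measure on $\Bbar(0,r)$. By Lemmas \ref{rotation} and \ref{cloud}, there are a rotation $U$ and a set $Y_0\subseteq\Bbar(0,r)$ with $\nu(Y_0)\ge1-\eta^d$ such that
\[\E\phi(UX_y)\le m(\sigma)+2\tau\le3\tau\qquad\text{for }y\in Y_0.\]
A \emph{random sheet} with label $(i,l,\eps,v)$ is obtained by choosing $z$ uniformly on the sphere of radius $t$ in $E_l$, and choosing $w$ independently with the distribution above.

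We claim that each $y\in Y_0$ belongs to the domain of a label whose random sheet $G$ satisfies
\begin{equation}\label{hit}
\PP\big(UG(y)\in C\big)\ge e^{-d/(100K)}.
\end{equation}
Indeed, fix a value of $\eps$ in \eqref{cloud_def} for which the average of $\phi(UX_y)$ over $z$ is at most $3\tau$. Choose $v\in\mathcal N$ within distance $\tau\le s$ of $v_{i,\eps}(\bar y)+uc_l+\beta e$. Then $y\in D_{(i,l,\eps,v)}$, and the average of $\phi(U(Q_{i,\eps}y+v+z))$ over $z$ is at most $4\tau$. By Markov's inequality, this quantity is at most $8\tau$ with probability at least $1/2$. Since $Uw$ has the same distribution as $w$, Lemma \ref{density} gives \eqref{hit}.

For each label, take $N=\lceil e^{d/(40K)}\rceil$ random sheets, all of them independent. Call $y$ \emph{covered} if $y$ is in the domain of a chosen sheet $G$ with $UG(y)\in C$. By \eqref{hit}, a given point of $Y_0$ is uncovered with probability at most
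\[\exp\big(-Ne^{-d/(100K)}\big)\le\exp\big(-e^{d/(100K)}\big)\le\eta^d.\]
So with probability at least $1/2$, the uncovered points of $\Bbar(0,r)$ have $\nu$-measure at most $3\eta^d$.

For two of the chosen sheets with $l=l'$, Proposition \ref{conc}(1), applied in $E_l$, gives
\[\PP(|z-z'|<t)=\PP\big(\sk z{z'}>t^2/2\big)\le e^{-d/(16K)}.\]
There are only $O(e^{d/(20K)})$ pairs of sheets. Hence, with probability tending to $1$, Lemma \ref{sheets} applies to every pair. Fix an outcome with both properties. The formula
\[f(UG(y))=y,\]
where $G$ runs over the chosen sheets and $y$ over the domain of $G$, then defines a single-valued 1-Lipschitz map. Kirszbraun's theorem extends it to $\R^d$. Every covered point lies in $f(C)$, so $f$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $r>0$. Choose $r_1\in(r,1/\sqrt2)$ and $\eta>0$ with $r_1(1-3\eta)\ge r$. Let $\delta_1$ be given by Proposition \ref{almost} for $r_1$ and $\eta$, and let $\delta=\delta_1/2$. If $\lambda(A)\ge e^{-\delta d}\omega_d$, choose a compact set $C\subseteq A$ with $\lambda(C)\ge\lambda(A)/2$. On $B$, the density of $\mu$ is at least $(d/2\pi e)^{d/2}$. By Stirling's formula, $\omega_d(d/2\pi e)^{d/2}\sim(\pi d)^{-1/2}$. Thus $\mu(C)\ge e^{-\delta_1d}$ for large $d$.

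Take $f$ from Proposition \ref{almost}, and let $C'=f(C)\cap\Bbar(0,r_1)$. After rescaling, Theorem \ref{gaspar} gives
\[\rho(C')\ge r_1(1-3^{1/d}\eta)\ge r.\]
Any 1-Lipschitz surjection from $C'$ onto a ball extends to a 1-Lipschitz map from $\R^d$ onto that ball, by Kirszbraun's theorem and the nearest point projection. Composing with $f$ shows that $\rho(A)\ge\rho(C')$.
\end{proof}

\section{Upper bounds and the proofs of Theorems \ref{slab} and \ref{hole}}

We will use a known set-valued form of the Borsuk--Ulam theorem, and we include its short proof. Versions of the Borsuk--Ulam theorem for discontinuous maps were studied by Dubins and Schwarz \cite{DS}, and Lim, Mémoli and Smith \cite{LMS} applied them to the distortion of maps between spheres of different dimensions.

\begin{Lemma}\label{borsuk}
Let $\Phi\subseteq S^n\times\R^n$ be a compact set whose sections $\Phi_p$ $(p\in S^n)$ are all nonempty. Then $\conv\Phi_p\cap\conv\Phi_{-p}\ne\emptyset$ for some $p$.
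\end{Lemma}

\begin{proof}
Using a partition of unity, choose for each $k$ a continuous map $g_k:S^n\to\R^n$ such that $g_k(p)$ is a convex combination of points of the sections $\Phi_q$ with $|q-p|<1/k$. The Borsuk--Ulam theorem gives points $p_k$ with $g_k(p_k)=g_k(-p_k)$. Along a subsequence, $p_k\to p$ and $g_k(p_k)\to x$. By the compactness of $\Phi$, every neighborhood of $\Phi_p$ contains $\Phi_q$ for all $q$ close to $p$. Hence $x\in\conv\Phi_p$, and in the same way $x\in\conv\Phi_{-p}$.
\end{proof}

For the rest of the paper, let $d\ge2$ and $r>0$, let $C\subseteq B$ be compact, and let $f:C\to\Bbar(0,r)$ be a 1-Lipschitz surjection. Put $F(y)=\conv f^{-1}(y)$. Averaging the Lipschitz inequality over the fibers, we get
\begin{align}
|f(x)-y|^2&\le1+|x|^2-2\sk xp,\label{avg1}\\
|y-y'|^2&\le2-2\sk p{p'}\label{avg2}
\end{align}
for $x\in C$, $p\in F(y)$ and $p'\in F(y')$.

\begin{Lemma}\label{diameter}
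For every unit vector $v$, there are $y$ with $|y|=r$, a vector $c$ and a number $\ell\ge0$ such that $c+\ell v\in F(y)$ and $c-\ell v\in F(-y)$. They satisfy
\[\ell^2-|c|^2\ge2r^2-1\qquad\text{and}\qquad\ell^2+|c|^2\le1.\]
\end{Lemma}

\begin{proof}
Apply Lemma \ref{borsuk} on the sphere $|y|=r$, with $\Phi_y$ equal to the projection of $f^{-1}(y)$ to $v^\perp$. We obtain points of $F(y)$ and $F(-y)$ whose difference is a multiple of $v$. Replacing $y$ by $-y$ if necessary makes this multiple nonnegative. The first inequality is \eqref{avg2}, and the second holds because $c\pm\ell v\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slab}]
Let $C$ be the slab, and apply Lemma \ref{diameter} to the first coordinate vector. The points $c\pm\ell v$ lie in $C$, so $\ell\le a$. Therefore $2r^2-1\le a^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hole}]
Let $C=B\setminus B(0,R)$ and $\alpha=1-r^2$. Lemma \ref{diameter} shows that $\alpha\ge0$. Since $\alpha\le2(1-r)$, it suffices to prove that $R\le103\alpha$. We may assume that $\alpha\le1/100$.

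We first find a point $y_0$ with $0\in F(y_0)$. Apply Lemma \ref{borsuk} on the sphere $\{(y,t)\mid|y|^2+t^2=r^2\}\subseteq\R^{d+1}$, with the sections $(1+3t)_+f^{-1}(y)$. This gives a point $(y_0,t)$ of the sphere with $t\ge0$, and points $p\in F(y_0)$ and $p'\in F(-y_0)$, such that
\[(1+3t)p=(1-3t)_+p'.\]
If $t<1/3$, then $\sk p{p'}\ge0$ and $|y_0|^2>1/2$, contradicting \eqref{avg2}. So $t\ge1/3$ and $p=0$. In particular, the norm of each point of $f^{-1}(y_0)$ is at most the diameter of this fiber. It remains to show that the diameter is at most $103\alpha$.

For any $v$, the data from Lemma \ref{diameter} satisfy $|c|\le\sqrt\alpha$ and $\ell\ge1-2\alpha$. Since $\sk{c-\ell v}v\ge-1$, they also satisfy $\sk{c+\ell v}v\ge1-4\alpha$. Given $x\in C$, take $v=x/|x|$. Then \eqref{avg1} yields $|f(x)-y|^2\le(1-|x|)^2+8\alpha$, so
\[|f(x)|\ge r-(1-|x|)-\sqrt{8\alpha}\ge|x|-3\sqrt\alpha.\]
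Consequently,
\begin{equation}\label{norms}
|x|^2-|f(x)|^2\le6\sqrt\alpha\qquad\text{for all }x\in C.
\end{equation}

Let $x$ and $x'$ be distinct points of $f^{-1}(y_0)$, and now take $v=(x-x')/|x-x'|$. We apply \eqref{avg1} to $x$ and $c+\ell v$, and to $x'$ and $c-\ell v$. The sum of the two inequalities gives
\begin{equation}\label{fiber}
2\ell|x-x'|\le2\alpha+|x|^2+|x'|^2-2|y_0|^2+2\sqrt\alpha\,|x+x'|.
\end{equation}
By \eqref{norms}, the right-hand side is at most $2\alpha+16\sqrt\alpha$. As $2\ell\ge1.96$, the fiber has diameter at most $9\sqrt\alpha$, and hence it lies in $\Bbar(0,9\sqrt\alpha)$. With this information, the right-hand side of \eqref{fiber} is at most $2\alpha+162\alpha+36\alpha=200\alpha$. Thus $|x-x'|\le103\alpha$, as required.
\end{proof}

\end{document}
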